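# THIRD-GENERATION TB-LMTO TO ALL ORDERS IN THE POTENTIAL OVERLAP

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The Korringa-Kohn-Rostoker (KKR) method, and the muffin-tin orbital methods built on it, treat overlapping spherical wells correctly to first order in the overlap. We extend them to all orders, for any overlap such that no well reaches a neighboring nucleus. The outer part of each well is divided into shells, and the source in each shell is split into two radiating amplitudes per angular momentum and a remainder whose field is confined to the shell. Elimination of the remainder gives exact equations of KKR form, which need only radial and two-centre integrals. Their scattering matrix is short ranged and is given by a series converging with the ratio $q=\mu\bar v w^2/8$. Here $w$ is the width of the shells, $\bar v$ bounds the wells in them, and $\mu$ is the largest number of wells covering a point. We prove that, for $q\le1/3$, keeping $n$ terms displaces no level by more than $\frac32\mu\bar vq^n$ and creates no ghost states. This bound is independent of the number of atoms and of the angular-momentum cut-off $\lambda$, whose own error is $O(\lambda^{-4})$. For a small radial overlap $\omega$, the known error of order $\bar v^2\omega^4$ is replaced by $O(\bar v^{n+1}\omega^{2n+1})$. The kink matrix $K(\varepsilon)$ keeps its size, and the third-generation linear muffin-tin orbital (LMTO) expressions for the Hamiltonian and overlap matrices become exact for overlapping wells. Finally, we show for two square wells that the uncorrected equations break down as $\lambda\to\infty$: their $n$th-order term converges when $(1+\omega)\cos[\pi/(n+2)]<1$ and diverges when the inequality is reversed.

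## INTRODUCTION

A muffin-tin (MT) method can be no better than the potential for which it solves Schrödinger's equation. Good potentials require wells which *overlap*, and our aim is to remove the error which this causes, while keeping the basis *minimal* and the formalism expressed in terms of *one* matrix.

<u>Overlapping wells in the third-generation methods</u>

The KKR equations [1] are exact for a potential $V=\sum_Rv_R(r_R)$, $r_R\equiv|\mathbf r-\mathbf R|$, when the ranges $s_R$ of the wells are too small for them to overlap. Andersen, Postnikov, and Savrasov [2] found that the same equations hold to first order in the overlap. Andersen *et al.* [3] carried this over to the third-generation LMTO method. For a pair of wells at distance $d$, they obtained the leading error of the band-structure energy,

$$
-\frac{\pi}{24}\,d^5\omega^4\,v_R(s_R)\,v_{R'}(s_{R'})\,\rho ,\qquad \omega\equiv\frac{s_R+s_{R'}}{d}-1, \tag{1}
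$$

where $\rho$ is the electron density at the midpoint. They also tried two corrections. One shifts the potential so as to compensate (1) on average. The other evaluates the Hamiltonian properly in the overlap region, but leaves the orbitals uncorrected. They left open how large an overlap can be controlled.

The error due to the *energy dependence*, of fourth order for LMTOs, has since been reduced to order $2N+2$ with the $N$th-order orbitals (NMTOs) [4]. The *overlap* error has remained of second order, in the NMTO as well as in the exact-MTO method [5]. Zwierzycki and Andersen [6] found for silicon that the fit to the full potential improves markedly up to $\omega=60\%$, whereas the valence bands deteriorate beyond 30%, and they concluded that a satisfactory correction for large overlaps was lacking. The rigorous error analysis of Li, Chen, and Gao [7] is restricted to non-overlapping wells.

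<u>Other treatments of the potential between the atoms</u>

Multiple-scattering theory is formally exact for overlapping wells if one uses the off-shell $t$-operators [8], but its unknowns are then functions rather than amplitudes. Expanding these in a complete set requires only two-centre integrals [9], and the error is then reduced by enlarging the secular matrix. Alternatively, one may give up the spherical wells and use space-filling cells [10], or waves distorted by a non-spherical background [11]. In the method to be described, the wells stay spherical and the overlap error tends to zero geometrically at *fixed* matrix size.

<u>The present method</u>

We borrow three ideas. The first is Weinberg's [12], that a Born series can be made to converge by removing a part of finite rank from its kernel. The second is that a source whose multipole moments vanish has no external field [13], which is familiar from solving Poisson's equation [14]. The third is Ziman's replacement of a well by a $\delta$-shell [15]. What is new is a splitting of the free Green function, for overlapping spheres, whose remainder is strictly local and has an explicit bound independent of angular momentum. The equations and error bounds which follow from it are new as well.

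We first divide the wells into cores and shells and construct this splitting. Next we derive the exact KKR equations and show that truncating their scattering matrix is equivalent to a small change of the potential. From this we obtain the errors of the levels and of the LMTO matrices. We then remove the angular-momentum cut-off, and in the last section we show that this cannot be done order by order in the uncorrected equations. All results are analytical; the method has not been tested numerically.

## CORES AND SHELLS

We consider $H=-\Delta+V$ for an arbitrary arrangement of atoms in a periodic box, so large that two spheres overlap through at most one pair of images and no sphere meets its own image. The wells are real, of either sign, vanish for $r>s_R$, and satisfy $|v_R(r)|\le{\rm const}/r$. As in Ref. [6], we assume that $s_R<|\mathbf R-\mathbf R'|$ for all $R'\ne R$. For equal wells this means $\omega<100\%$. No point lies in more than $\mu$ spheres.

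We may then choose *core* radii $b_R$ with

$$
0<b_R\le s_R,\qquad b_R+s_{R'}\le|\mathbf R-\mathbf R'|\quad\text{for all }R'\neq R, \tag{2}
$$

so that no well enters the core of another. Each interval $[b_R,s_R]$ is divided into *shells* of width at most $w$. Shells belonging to different sites may intersect. We denote by $\bar v$ the supremum of $|v_R(r)|$ over all shells.

The spherical harmonics $Y_L$, $L\equiv lm$, are taken to be real. A superscript $t$ denotes transposition without complex conjugation, and $\|\cdot\|$ is the $L^2$ or the operator norm. Unspecified constants may depend on $\mu$, on the bound for the wells, on upper and lower bounds for the radii, and on the energy range, but not on the number of atoms.

Let $\Pi_R$ project onto the angular momenta $l\le\lambda$ about $\mathbf R$. As in any KKR calculation, each well is allowed to scatter only these, so we begin with

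$$
H_\lambda\equiv-\Delta+\sum_Rv_R\Pi_R=-\Delta+V_{\rm core}+J^tvJ . \tag{3}
$$

Here $J$ maps a function onto the list of its components, $u(r)Y_L/r$ with $l\le\lambda$, in all the shells. The squared norm of such a list is the sum of the integrals $\int|u|^2dr$. The operator $v$ multiplies each component by its own well, and $J^t$ adds the components up as functions in space. Hence

$$
\|v\|\le\bar v,\qquad \|J\|^2=\|O\|\le\mu,\qquad O\equiv JJ^t . \tag{4}
$$

The operator $O$ re-expands a function about the neighboring sites [16]. It is unity on-site and vanishes between shells which do not intersect. With $\mathbf R'-\mathbf R=d\hat{\mathbf z}$, the volume element is $(rr'/d)\,dr\,dr'd\varphi$, and its off-site elements are

$$
\frac{\delta_{mm'}}{d}\iint_{|r-r'|<d<r+r'}u(r)\,\Theta_{lm}\!\Big(\frac{r^2+d^2-r'^2}{2rd}\Big)\,\Theta_{l'm}\!\Big(\frac{r^2-d^2-r'^2}{2r'd}\Big)\,\tilde u(r')\,dr\,dr' , \tag{5}
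$$

where the $\Theta_{lm}$ are associated Legendre functions normalized on $[-1,1]$.

Hardy's inequality, applied in each sphere, bounds both $\|\sum_R|v_R|\psi\|$ and $\|\sum_Rv_R\Pi_R\psi\|$ by ${\rm const}\,(\|\nabla\psi\|+\|\psi\|)$. There is therefore a constant $\gamma$, independent of $\lambda$, such that

$$
\sum_R|v_R|\le\tfrac14(H+\gamma),\qquad 1-\Delta\le2(H+\gamma),\qquad 1-\Delta\le2(H_\lambda+\gamma). \tag{6}
$$

The levels of $H$ and $H_\lambda$, in increasing order and counted with their degeneracies, will be called $\varepsilon_i$ and $\varepsilon_i^\lambda$.

## RADIATING AND NON-RADIATING SOURCES

Consider one channel $L$ of one shell. The Laplacian acts there as $\Delta_l=d^2/dr^2-k/r^2$, with $k\equiv l(l+1)$. We call $u$ *clamped* if $u''$ is square integrable and $u=u'=0$ at both edges. Continued by zero, a clamped function has neither jumps nor kinks.

For clamped $u$, two integrations by parts give

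$$
\|\Delta_lu\|^2=\|u''\|^2+2k\int\frac{|u'|^2}{r^2}dr+k(k-6)\int\frac{|u|^2}{r^4}dr .
$$

Moreover,

$$
0\le\int\Big|\frac{u'}{r}-\frac{3u}{2r^2}\Big|^2dr=\int\frac{|u'|^2}{r^2}dr-\frac94\int\frac{|u|^2}{r^4}dr .
$$

The last two terms of $\|\Delta_lu\|^2$ thus add up to at least $k(k-\frac32)\int|u|^2r^{-4}dr$. This is non-negative, because $k=0$ or $k\ge2$. The lowest eigenvalue of $d^4/dr^4$ on a clamped interval of length $w$ is $(x/w)^4$, where $x=4.730\ldots$ is the first positive root of $\cos x\cosh x=1$ [17]. Since $x^2>22$, we have for *all* $l$:

$$
\|\Delta_lu\|\ge\|u''\|\ge 22\,w^{-2}\,\|u\| . \tag{7}
$$

By variation of constants, $\Delta_lu=\sigma$ has a clamped solution if and only if $\sigma$ is orthogonal to $r^{l+1}$ and $r^{-l}$. Let $f$ be a row of two real, orthonormal combinations of these powers, and let $N_0\sigma$ be the clamped solution of $\Delta_lu=(1-ff^t)\sigma$. By (7), $\|N_0\|\le w^2/22$. For complex $\varepsilon$ we now define

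$$
N(\varepsilon)\equiv N_0(1+\varepsilon N_0)^{-1},\qquad M(\varepsilon)\equiv f^t(1+\varepsilon N_0)^{-1}. \tag{8}
$$

From here on we assume that $|\varepsilon|\le4/w^2$. Then $\|\varepsilon N_0\|\le2/11$, so that $N$ and $M$ are analytic, with

$$
\|N\|\le w^2/18,\qquad\|M\|\le 11/9 . \tag{9}
$$

Since $(\Delta_l+\varepsilon)N=(1-ff^t+\varepsilon N_0)(1+\varepsilon N_0)^{-1}=1-fM$, every source splits as

$$
\sigma=fM\sigma+(\Delta_l+\varepsilon)N\sigma . \tag{10}
$$

The first term is specified by the two amplitudes $M\sigma$. The second is *non-radiating*: its field, $N\sigma$, vanishes outside the shell. In practice one fixes $M\sigma$ by making $\sigma-fM\sigma$ orthogonal to the two solutions of the radial wave equation, and then finds $N\sigma$ by radial integration.

We let $f$, $M$, and $N$ act in all shells and channels at once, and introduce the free Green function $G_0\equiv(\varepsilon+\Delta)^{-1}$. Because $N\sigma$ is clamped, (10) and its transpose give

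$$
G_0J^t=G_0J^tfM+J^tN,\qquad JG_0=M^tf^tJG_0+N^tJ . \tag{11}
$$

Applying these one after the other, we obtain the splitting

$$
JG_0J^t=M^t\,\big(f^tJG_0J^tf\big)\,M+Z,\qquad Z\equiv ON+N^tOfM . \tag{12}
$$

The first equation shows that $Z^t=Z$. The second shows that $Z$ is analytic, is independent of the potential, and connects only shells which coincide or intersect. By (4) and (9),

$$
\|Z\|\le\mu\,\frac{w^2}{18}\Big(1+\frac{11}9\Big)<\frac{\mu w^2}8,\qquad\text{so that}\qquad\|Zv\|\le q\equiv\frac{\mu\bar vw^2}{8}. \tag{13}
$$

Hence, *the long range of the Green function is carried by two amplitudes per shell and channel, and the rest is local and small, uniformly in the angular momentum.*

We choose $w$ so that $q\le1/3$, which is always possible. As an illustration, take the diamond structure with $d=4.44$ Bohr radii and $\omega=30\%$, so that $\mu=2$, and suppose that $\bar v=2$ Ry. Two shells per atom then give $q=0.22$.

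## EXACT KKR EQUATIONS FOR OVERLAPPING WELLS

The non-radiating sources will be summed up by the symmetric operator

$$
T\equiv v(1-Zv)^{-1}=v+vZv+vZvZv+\dots \tag{14}
$$

It has short range: if it takes $j$ steps between intersecting shells to go from one shell to another, the corresponding block of $T$ has norm at most $\bar vq^j/(1-q)$.

As in Ref. [3], we select a set of *active* channels with $l\le\lambda$, which are to carry orbitals, and give them non-intersecting hard spheres of radii $a_{RL}$. These must not enter the interior of any core, which can be arranged by choosing the cores small enough. Let $\delta_a$ be the row of sources $\delta(r_R-a_{RL})Y_L/a_{RL}^2$ for the active channels, so that $\delta_a^t\psi$ lists the projections of $\psi$ on the hard spheres. Let $\delta_b$ be the corresponding row for the core surfaces and all $l\le\lambda$. We collect the sources in one row and define the *structure matrix*

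$$
F\equiv(\delta_a,\ \delta_b,\ J^tf),\qquad\mathcal B\equiv F^tG_0F . \tag{15}
$$

It depends only on the geometry and on $\varepsilon\equiv\kappa^2$. Between sources in non-overlapping spheres, it is the usual KKR structure constant multiplied on either side by a Bessel-function moment. For the other elements we note that, apart from the periodic images, the field of each source is a radial function times $Y_L$. These elements are therefore radial integrals or two-centre integrals of the form (5).

The *scattering matrix* has the same three blocks:

$$
\mathsf t\equiv{\rm diag}\,(0,\ \mathsf t_b,\ MTM^t),\qquad \mathsf t_{b,RL}\equiv b_R\big[D\{\phi_{Rl}(\varepsilon,b_R)\}-D\{j_l(\kappa b_R)\}\big]. \tag{16}
$$

Here $\phi_{Rl}$ is the regular radial solution for the well and $D\{\phi\}\equiv r\phi'/\phi$. We leave out the isolated energies at which $G_0$ or one of the logarithmic derivatives has a pole.

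We now solve

$$
(\varepsilon-H_\lambda)\Psi=\delta_ae \tag{17}
$$

for a given vector $e$. The case $e=0$ is Schrödinger's equation. By (2), each component of $\Psi$ with $l\le\lambda$ is, inside a core, a multiple of $\phi_{Rl}$. We replace it by the multiple of $j_l(\kappa r)$ which has the same value at $b_R$. This step is reversible and changes nothing outside the cores. It introduces kinks at the core surfaces, and (17) is equivalent to the following equations for the new function $\psi$:

$$
(\varepsilon+\Delta)\psi=\delta_ae+\delta_bc_b+J^t\sigma,\qquad c_b=\mathsf t_b\,\delta_b^t\psi,\qquad\sigma=vJ\psi . \tag{18}
$$

By (11), the first of these says that

$$
\psi=G_0Fc+J^tN\sigma,\qquad c\equiv(e,\ c_b,\ M\sigma). \tag{19}
$$

The function $J^tN\sigma$ is continuous and vanishes in all cores, so $\delta_b^tJ^tN=0$. On the hard spheres it need not vanish, and we put $E\equiv\delta_a^tJ^tN$. Using the second of Eqs. (11), we obtain from (19)

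$$
\delta_a^t\psi=(\mathcal Bc)_a+E\sigma,\qquad\delta_b^t\psi=(\mathcal Bc)_b,\qquad J\psi=M^t(\mathcal Bc)_f+E^te+Z\sigma , \tag{20}
$$

where the subscripts label the three blocks. The last of Eqs. (18) is therefore equivalent to

$$
\sigma=T\big[M^t(\mathcal Bc)_f+E^te\big]. \tag{21}
$$

Inserting this and the second of Eqs. (18) in the definition of $c$ gives

$$
(1-\mathsf t\mathcal B)\,c=Ue,\qquad U\equiv\begin{pmatrix}1\\0\\MTE^t\end{pmatrix}. \tag{22}
$$

Conversely, let $c$ solve (22) and define $\sigma$ by (21). The first and third blocks of $c$ are then $e$ and $M\sigma$, so the function (19) satisfies (20), and hence (18). Finally, $c$ is recovered from $\psi$ as $(e,\ \mathsf t_b\delta_b^t\psi,\ MvJ\psi)$. The correspondence between $c$ and $\Psi$ is thus one-to-one.

Taking $e=0$, we have proved that *the eigenfunctions of $H_\lambda$ are given exactly, to all orders in the overlap, by the solutions of the finite set of equations*

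$$
\big[1-\mathsf t(\varepsilon)\mathcal B(\varepsilon)\big]\,c=0 . \tag{23}
$$

When $\varepsilon$ is not a level, (20)–(22) give the Green matrix on the hard spheres, whose inverse is the *kink matrix*:

$$
K(\varepsilon)^{-1}\equiv\delta_a^t(\varepsilon-H_\lambda)^{-1}\delta_a=ETE^t+U^t\mathcal B\,(1-\mathsf t\mathcal B)^{-1}U . \tag{24}
$$

$K$ has one row per active channel, as before. The shell amplitudes are downfolded in the inversion, like the weakly scattering channels of Ref. [3]. The price is that the matrix to be inverted has $1+2p$ rows per channel when there are $p$ shells per site, plus one row per hard-sphere source.

As a check, let the wells not overlap, take $a=b=s$, and make all channels active. There are then no shells, and (24) reduces to $K=\mathcal B_{aa}^{-1}-\mathsf t_b$. Here $\mathcal B_{aa}=j(\kappa a)[B+\kappa\cot\alpha]j(\kappa a)$, where $B$ is the bare structure matrix and $\alpha$ are the hard-sphere phase shifts. This is the kink matrix of Ref. [3].

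## THE EQUATIONS OF ORDER $n$

In a calculation, (14) is replaced by its first $n$ terms,

$$
T_n\equiv v\,(1+X+\dots+X^{n-1}),\qquad X\equiv Zv,\qquad n\ge1. \tag{25}
$$

For $n=1$ the scattering matrix is site diagonal, and $n=2$ adds elements between overlapping neighbors. Each further order is obtained by more radial integrations and re-expansions (5). The structure matrix and the number of equations stay the same.

To find the error, we observe that the derivation of (23) and (24) holds for *any* bounded, symmetric operator $v$ on the shell components, local or not, for which $1-Zv$ is invertible. We may therefore ask for which potential $T_n$ is exact. Since $1+ZT_n=(1-X^{n+1})(1-X)^{-1}$ is invertible, we can define

$$
v_n\equiv T_n(1+ZT_n)^{-1}=v\,(1-X^n)(1-X^{n+1})^{-1}.
$$

This is symmetric, because every $v(Zv)^j$ is. Moreover $1-Zv_n=(1+ZT_n)^{-1}$, so that $v_n(1-Zv_n)^{-1}=T_n$. The equations of order $n$ are thus the *exact* equations for $H_\lambda+W_n(\varepsilon)$, where

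$$
W_n\equiv J^t(v_n-v)J=-J^tv\,X^n(1-X)(1-X^{n+1})^{-1}J . \tag{26}
$$

$W_n$ is analytic, and it is Hermitian for real $\varepsilon$. By (4) and (13),

$$
\|W_n(\varepsilon)\|\le\mu\bar v\,q^n\frac{1+q}{1-q^{n+1}}\le\eta_n\equiv\frac{\mu\bar v\,q^n}{1-q}\le\tfrac32\,\mu\bar v\,q^n . \tag{27}
$$

In particular, every wave function of order $n$ satisfies $\|(H_\lambda-\varepsilon)\Psi\|\le\eta_n\|\Psi\|$.

An energy-dependent potential might still produce ghost states. However, on the real interval $I\equiv[-2/w^2,\,2/w^2]$, Cauchy's estimate on circles of radius $2/w^2$ gives

$$
\|\dot W_n\|\le\frac{\eta_nw^2}2=\frac{4q^{n+1}}{1-q}\le\frac23 , \tag{28}
$$

where the dot denotes the energy derivative. Let $e_i(\varepsilon)$ be the $i$th eigenvalue of $H_\lambda+W_n(\varepsilon)$. The levels of order $n$ are the solutions of $e_i(\varepsilon)=\varepsilon$. Away from the energies left out after (16), they are precisely the energies at which the truncated equations (23) have non-zero solutions, with the same degeneracies.

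By the min-max principle and (28), $e_i(\varepsilon)-\varepsilon$ is continuous and strictly decreasing on $I$, so it has at most one zero, $\varepsilon_i^{\lambda,n}$. By the same principle and (27), $|e_i(\varepsilon)-\varepsilon_i^\lambda|\le\eta_n$. The zero therefore exists whenever $\varepsilon_i^\lambda\pm\eta_n$ both lie in $I$, and any zero satisfies

$$
\big|\varepsilon_i^{\lambda,n}-\varepsilon_i^\lambda\big|\le\frac{\mu\bar v\,q^n}{1-q}. \tag{29}
$$

This is our main result: *for any overlap allowed by (2), the levels of order $n$ in $I$ converge geometrically to those of $H_\lambda$. None is spurious, none is missed farther than $\eta_n$ from the ends of $I$, and the bound is independent of $\lambda$ and of the number of atoms.*

For comparison with (1), take equal wells with a small overlap, $b=d-s$, and a single shell. Then $w=\omega d$ and $q\propto\bar v\omega^2$. The integral of $|\psi|^2$ over any spherical surface within the shell is at most a constant times the integral of $|\nabla\psi|^2+|\psi|^2$ over the MT sphere. With (6), this gives $J^tJ\le{\rm const}\cdot w\,(H_\lambda+\gamma)$, and hence $\pm W_n\le{\rm const}\cdot w\bar vq^n(H_\lambda+\gamma)$. In a fixed range of energies, the min-max principle now yields

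$$
\varepsilon_i^{\lambda,n}-\varepsilon_i^\lambda=O\big(\bar v^{\,n+1}\omega^{2n+1}\big). \tag{30}
$$

Already for $n=2$ this is of higher order than (1), both in the potential and in the overlap.

## KINKED PARTIAL WAVES AND LMTOs

Let $H^a$ be the Hamiltonian of the hard-sphere solid, defined by restricting the quadratic form of $H_\lambda$ to functions with $\delta_a^t\psi=0$. When $\varepsilon$ is not one of its levels, there is a unique row of *kinked partial waves* $\Phi(\varepsilon)$ with

$$
\delta_a^t\Phi(\varepsilon)=1,\qquad(\varepsilon-H_\lambda)\Phi(\varepsilon)=\delta_aK(\varepsilon). \tag{31}
$$

The matrix $K$ defined in this way agrees with (24), and $\Phi$ is obtained from (19)–(22) by letting $e$ run through the columns of $K$ and restoring the partial waves in the cores. Unlike those of Ref. [3], these waves solve Schrödinger's equation in the overlap regions too.

Multiplying the second of Eqs. (31) by $\Phi(\varepsilon')^t$ gives $K(\varepsilon)=\Phi(\varepsilon')^t(\varepsilon-H_\lambda)\Phi(\varepsilon)$, so $K$ is symmetric. Subtracting the transposed equation with the energies interchanged, we get

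$$
K(\varepsilon)-K(\varepsilon')=(\varepsilon-\varepsilon')\,\Phi(\varepsilon')^t\Phi(\varepsilon). \tag{32}
$$

Equations (31) and (32) are all that the derivation of the LMTO method [3] requires. At a real energy $\varepsilon_\nu$, understood when the argument is omitted, (32) gives $\langle\Phi|\Phi\rangle=\dot K$, $\langle\Phi|\dot\Phi\rangle=\ddot K/2$, and $\langle\dot\Phi|\dot\Phi\rangle=\dddot K/6$. The orbitals $\chi=\Phi-\dot\Phi\dot K^{-1}K$ have no kinks and satisfy $(H_\lambda-\varepsilon_\nu)\chi=-\Phi\dot K^{-1}K$. The expressions of Ref. [3],

$$
\begin{aligned}
\langle\chi|H_\lambda-\varepsilon_\nu|\chi\rangle&=-K+\tfrac12K\dot K^{-1}\ddot K\dot K^{-1}K,\\
\langle\chi|\chi\rangle&=\dot K-\tfrac12\big(\ddot K\dot K^{-1}K+K\dot K^{-1}\ddot K\big)+\tfrac16K\dot K^{-1}\dddot K\dot K^{-1}K,
\end{aligned} \tag{33}
$$

*therefore hold exactly for overlapping wells, with no added terms, provided that $K$ is taken from (24).* The same is true of the NMTO formalism [4], which rests on the same two equations.

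It remains to estimate the error of the matrix $K_n$ obtained by using $T_n$ in (24). Choose $\zeta>0$ such that $H^a$ has no level closer than $2\zeta$ to $\varepsilon_\nu$ and $|\varepsilon_\nu|+\zeta\le4/w^2$, and take $n$ so large that $\eta_n\le\zeta/16$. On the disc $|\varepsilon-\varepsilon_\nu|\le\zeta$, the resolvent $G^a\equiv(\varepsilon-H^a)^{-1}$ has norm at most $1/\zeta$. The kinked partial waves for $H_\lambda$ and for $H_\lambda+W_n$ are

$$
\Phi(\varepsilon)=\big[1-(\varepsilon-\varepsilon_\nu)G^a\big]\Phi,\qquad\Phi_n(\varepsilon)=(1-G^aW_n)^{-1}\Phi(\varepsilon),
$$

as is seen by insertion in (31). Each of the two operators has norm at most 2. Multiplying $(\varepsilon-H_\lambda-W_n)\Phi_n=\delta_aK_n$ by $\Phi(\varepsilon)^t$ gives

$$
K_n(\varepsilon)-K(\varepsilon)=-\Phi(\varepsilon)^t\,W_n\,\Phi_n(\varepsilon).
$$

Since the set $\Phi\dot K^{-1/2}$ is orthonormal, this difference has norm at most $8\eta_n$ after multiplication by $\dot K^{-1/2}$ on both sides. Cauchy's estimate then gives

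$$
\Big\|\dot K^{-1/2}\,\frac{d^{\,j}(K_n-K)}{d\varepsilon^j}\Big|_{\varepsilon_\nu}\dot K^{-1/2}\Big\|\le\frac{8\,j!\,\eta_n}{\zeta^{\,j}},\qquad j=0,1,2,\dots \tag{34}
$$

In particular $\dot K_n\ge\dot K/2$, so the approximate overlap matrix of the kinked partial waves is positive definite.

In the representation where $\dot K=1$, the relation $\dot\Phi=-G^a\Phi$ bounds $\ddot K$ and $\dddot K$ in terms of $\zeta$. Hence *the matrices (33), evaluated with $K_n$, have errors $O(q^n)$*, more precisely at most $\eta_n$ times a constant which depends only on $\zeta$ and $\|K\|$. For NMTOs, (34) applies at each energy of the mesh. As $n$ grows, only the interpolation error of Refs. [3,4] remains.

## CONVERGENCE IN ANGULAR MOMENTUM

We now compare $H_\lambda$ with $H$ for the levels below some $\varepsilon_{\max}>0$. Since $\Pi_R$ commutes with $v_R$, (6) gives

$$
\pm(H-H_\lambda)\le A\equiv\sum_R|v_R|(1-\Pi_R)\le\tfrac14(H+\gamma).
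$$

Let $P$ project onto the states of $H$ with energies up to $2\varepsilon_{\max}+\gamma$, and put $Q\equiv1-P$ and $\beta\equiv\|PAP\|$. Using the lowest $i$ states of $H$ as trial functions gives $\varepsilon_i^\lambda\le\varepsilon_i+\beta$. Because $A\ge0$, we also have $A\le2PAP+2QAQ$, and hence

$$
H_\lambda\ge(H-2\beta)P+\tfrac12(H-\gamma)Q\ge(H-2\beta)P+\varepsilon_{\max}Q .
$$

It follows that $|\varepsilon_i^\lambda-\varepsilon_i|\le2\beta$ for $\varepsilon_i\le\varepsilon_{\max}$.

For a normalized $\psi=P\psi$, the first derivatives are bounded in norm by (6), and so are the second, because $\Delta\psi=V\psi-H\psi$. The squared angular momentum about $\mathbf R$ satisfies $|\mathbf L_R^2\psi|\le{\rm const}\,(r_R^2|\nabla\nabla\psi|+r_R|\nabla\psi|)$, and the factor $r_R$ removes the singularity of the well. Therefore

$$
\langle\psi|A|\psi\rangle\le\frac1{(\lambda+1)^2(\lambda+2)^2}\sum_R\int|v_R|\,|\mathbf L_R^2\psi|^2\,d^3r\le\frac{\rm const}{(\lambda+1)^4}.
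$$

Together with (29), this bounds the *total* error with respect to the true Hamiltonian:

$$
\big|\varepsilon_i^{\lambda,n}-\varepsilon_i\big|\le\tfrac32\,\mu\bar v\,q^n+\frac{\rm const}{(\lambda+1)^4}. \tag{35}
$$

*The limits $n\to\infty$ and $\lambda\to\infty$ may thus be taken in any order, and the convergence is uniform in the size of the system.*

Since large overlaps are now allowed, one may let the wells go to zero smoothly. Suppose that they are infinitely differentiable for $r>0$, including at $s_R$, with bounds which are the same for all sites. All $H^j\psi$ are bounded in norm, so by elliptic regularity all derivatives of $\psi$ are bounded in norm outside the spheres $r_R=b_R/4$. Using higher powers of $\mathbf L_R^2$, we see that the regions $b_R/2<r_R<s_R$ contribute $O(\lambda^{-j})$ to $\langle\psi|A|\psi\rangle$, for every $j$.

For the inner regions, let $y_R$ be $\psi$ times a smooth radial cut-off which equals 1 for $r_R\le b_R/2$ and vanishes near and beyond the core surface. The sums $\sum_R\|(H+\gamma)^jy_R\|^2$ are then bounded. On functions confined to a core, $H$ conserves angular momentum, and by (6) we have $H+\gamma\ge l(l+1)/2b_R^2$ in channel $l$. Repeated use of this inequality, together with the first of (6), shows that the inner regions also contribute $O(\lambda^{-j})$. Hence, *for smooth wells the angular error in (35) decreases faster than any power of $\lambda$.*

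## HOW FAR THE UNCORRECTED EQUATIONS REACH

The derivation of (1) takes the convergence of the partial-wave sums for granted. For space-filling cells, such sums have been found numerically not to converge [18]. For overlapping wells, the following example can be solved.

Take two square wells, $A$ and $B$, of depth $g$ and radius $s<d$ in infinite space, and consider the Green function at $\varepsilon=0$ with its source at the centre of $A$. Its true Born series converges for $gs^2<1$, because the integral of $1/4\pi|\mathbf r-\mathbf r'|$ over one sphere is at most $s^2/2$. Apart from the free singularity at the source, all its Taylor coefficients in $g$ are thus finite at both centres.

In the uncorrected KKR method only $m=0$ enters. We measure each polar angle from the direction towards the other centre. The bare structure constants are then given by

$$
\frac{P_{l'}(\cos\theta_B)}{r_B^{\,l'+1}}=\sum_l\binom{l+l'}{l}\frac{r_A^{\,l}\,P_l(\cos\theta_A)}{d^{\,l+l'+1}} .
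$$

A well responds to the wave $r^lP_l$ with the wave $\tau_l\,s^{2l+1}r^{-l-1}P_l$. The radial Born series for $\tau_l$ has the positive kernel $r_<^l/(2l+1)r_>^{l+1}$, of norm at most $s^2/2$. The coefficient of $g^j$ in $\tau_l$ therefore lies between 0 and $s^{2j}$, and the series starts with

$$
\tau_l=\frac{gs^2}{(2l+1)(2l+3)}+\dots \tag{36}
$$

With $x\equiv s/d=(1+\omega)/2$, the multiple-scattering parts of the Green function at the two centres add up to $\Gamma_\lambda/[4\pi d\cos^2(s\sqrt g)]$, where the cosines are the single-site factors for emission and reception and

$$
\Gamma_\lambda(g)=1+\sum_{k\ge1}\ \sum_{l_1,\dots,l_k\le\lambda}\ \prod_{i=1}^k\tau_{l_i}x^{2l_i+1}\ \prod_{i=1}^{k-1}\binom{l_i+l_{i+1}}{l_i}. \tag{37}
$$

All Taylor coefficients, including those of $1/\cos^2$, are non-negative, and those of $\Gamma_\lambda$ increase with $\lambda$. Their limits are governed by the unrestricted sums

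$$
\Sigma_k(x)\equiv\sum_{l_1,\dots,l_k}\ \prod_{i=1}^kx^{2l_i}\prod_{i=1}^{k-1}\binom{l_i+l_{i+1}}{l_i}.
$$

We perform these one at a time, using $\sum_l\binom{l+l'}{l}z^l=(1-z)^{-l'-1}$ for $0\le z<1$. The result is

$$
\Sigma_k=\frac1{p_1p_2\cdots p_k},\qquad p_0=1,\qquad p_i=1-\frac{x^2}{p_{i-1}},
$$

if $p_1,\dots,p_k$ are all positive, and $\Sigma_k=\infty$ otherwise. The numbers $p_0,\dots,p_k$ are the pivots of the tridiagonal matrix of order $k+1$ with 1 on the diagonal and $x$ next to it. They are all positive exactly when its lowest eigenvalue, $1-2x\cos[\pi/(k+2)]$, is positive.

The coefficient of $g^n$ in (37) is at most a constant times $\Sigma_1(x)+\dots+\Sigma_n(x)$. For any $\vartheta<1$, the leading coefficient in (36) exceeds a positive constant times $\vartheta^{2l}$. The limit of the coefficient of $g^n$ is therefore at least a positive constant times $\Sigma_n(\vartheta x)$. We conclude that, *as $\lambda\to\infty$, the $n$th-order term of the uncorrected theory converges for $\omega<\omega_n$ and tends to infinity for $\omega>\omega_n$, where*

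$$
\omega_n=\frac1{\cos[\pi/(n+2)]}-1\approx100\%,\ 41\%,\ 24\%,\ 15\%,\ 11\%,\ \dots\qquad(n=1,2,3,4,5,\dots). \tag{38}
$$

The first-order term converges for all overlaps considered here, in agreement with Refs. [2,3]. The second-order error, however, grows without bound with $\lambda$ once $\omega>\sqrt2-1$. Since $\omega_n\to0$, some order diverges for every positive overlap. With the few partial waves used in practice this growth need not be visible, but it shows that the expansion of the uncorrected equations cannot be made uniform in $\lambda$. Equation (23) avoids the divergence because it never uses a one-centre expansion outside its sphere of convergence, and its error obeys (35) for every overlap below 100%.
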